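\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{hyperref}
\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bmin}{\beta_{\min}}
\newcommand{\bmax}{\beta_{\max}}
\newcommand{\hF}{\widehat F}

\title{Instance-Optimal Simulated Annealing\\ for Partition Function Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Liu, Yang, Yin, and Zhang estimate the partition ratio of a Gibbs family with $O(q\eps^{-2}\log h)$ samples in one round. We replace $q\log h$ by the square of the instance parameter $S=\sum_X\max_\beta\mu_\beta(X)$. This square is always $O(q\log h)$ and can be much smaller. Two rounds and $O(S^2\eps^{-2}+(q\log h)^{3/4}\eps^{-1})$ samples suffice, with no knowledge of $S$. With more rounds the bound becomes $O(S^2\eps^{-2}+S\log q)$. Both terms of this bound are necessary, and the first is necessary on every single instance with $S\ge3/2$. We also determine the sample complexity for integer-valued Hamiltonians, and the number of rounds needed to attain the worst-case optimal sample complexity for all $q$ and $h$.
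\end{abstract}

\section{Introduction}

Many approximate counting algorithms work by sampling. The general reduction goes back to Jerrum, Valiant, and Vazirani~\cite{JVV86}. Its most efficient forms embed the counting problem in a family of Gibbs distributions and sample from that family at many temperatures.

An instance consists of a finite set $\Omega$, a Hamiltonian $H:\Omega\to\{0\}\cup[1,\infty)$ that attains the value $0$, and an interval $I=[\bmin,\bmax]$ with $-\infty\le\bmin<\bmax<\infty$. For $\beta\in I$, put
\[
Z(\beta)=\sum_{X\in\Omega}e^{\beta H(X)},\qquad \mu_\beta(X)=\frac{e^{\beta H(X)}}{Z(\beta)},
\]
with the convention $\infty\cdot0=0$. We call $c_x=|H^{-1}(x)|$ the \emph{multiplicity} of the value $x$. The quantity to be estimated is $Q=Z(\bmax)/Z(\bmin)$.

\begin{definition}[Oracle model]
A query is a number $\beta\in I$. Its answer is $H(X)$ for a fresh sample $X\sim\mu_\beta$.
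\end{definition}

The algorithm is given $I$, an accuracy $\eps\in(0,1)$, and numbers $q\ge1$ and $h\ge2$ with $q\ge\log Q$ and $h\ge\E_{\mu_{\bmax}}[H]$. Logarithms are natural. The algorithm \emph{succeeds} on an instance if its output lies in $[(1-\eps)Q,(1+\eps)Q]$ with probability at least $3/4$. Its \emph{sample complexity} is its expected number of queries, maximized over the class of instances under discussion. A \emph{round} is a batch of queries, all chosen before any of them is answered.

Fixed cooling schedules first gave $O(q^2\eps^{-2}\log h)$ samples~\cite{DFK91,BSVV08}. Adaptive schedules made the dependence on $q$ nearly linear~\cite{SVV09}, and work based on the Tootsie Pop Algorithm reached $O(\min\{q\log h,q^2\}\eps^{-2})$ samples in many rounds~\cite{HS14,Hub15,Kol18,HK24}. The bound $O(q\eps^{-2}\log h)$ was then obtained in three rounds~\cite{HKLYZ26}, and finally in one round by Guo, Liu, Yang, Yin, and Zhang~\cite{GLYYZ26}. They also proved lower bounds of order $\min\{q\log h,q^2\}\eps^{-2}$ for all algorithms and $\min\{q\log h,e^q\}\eps^{-2}$ for one round.

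These lower bounds concern the worst instance for given $q$ and $h$. We show that the cost of an individual instance is governed by
\[
S=\sum_{X\in\Omega}\ \max_{\beta\in I}\mu_\beta(X),
\]
known in information theory as the Shtarkov sum of the family~\cite{Sht87}. By Lemma~\ref{lem:length}, $S-1$ is the total variation length of the curve $\beta\mapsto\mu_\beta$, and
\begin{equation}\label{eq:Sbounds}
S\le\min\Bigl\{1+q,\ \ 2+\tfrac12\sqrt{q\log h},\ \ |H(\Omega)|\Bigr\}.
\end{equation}
Throughout, we write $G=q(1+\log h)$.

\begin{restatable}[Upper bound]{theorem}{upperbound}\label{thm:main}
For every integer $k\ge1$ and every $s\in[1,G]$, there is a $k$-round algorithm that succeeds on every instance, and whose expected number of queries on that instance is
\[
O\biggl(\frac{S^2}{\eps^2}+k\,(S+s)\Bigl(\frac{G}{s\,\eps^2}\Bigr)^{1/k}\biggr).
\]
\end{restatable}

The number $s$ is a guess for $S$, and it affects only the cost. The case $k=s=1$ is the upper bound of~\cite{GLYYZ26}. Taking $k=2$ and $s=\sqrt G$ gives
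\[
O\bigl(S^2\eps^{-2}+(q\log h)^{3/4}\eps^{-1}\bigr)
\]
queries. This is always $O(q\eps^{-2}\log h)$, and it is of smaller order whenever $S^2=o(q\log h)$. The second round is needed for this gain, because the hard instances for one round in~\cite{GLYYZ26} have $S\le4$. With more rounds we can drop both $h$ and the gap between the values $0$ and $1$.

\begin{restatable}[Upper bound without $h$]{theorem}{adaptivebound}\label{thm:adaptive}
There is an algorithm that succeeds on every instance and uses, in expectation, $O(S^2\eps^{-2}+S\log q)$ queries and $O(S+\log q)$ rounds. It needs only $I$, $q$ and $\eps$, and it allows $H$ to take arbitrary nonnegative values.
\end{restatable}

By~\eqref{eq:Sbounds}, Theorem~\ref{thm:adaptive} implies all the earlier sample bounds in Table~\ref{tab:results}.

\begin{table}[ht]
\centering\small
\caption{Sample bounds and rounds}\label{tab:results}
\begin{tabular}{ccc}
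\toprule
Result & Samples & Rounds\\
\midrule
\cite{DFK91,BSVV08} & $O(q^2\eps^{-2}\log h)$ & $1$\\
\cite{SVV09} & $O(q\eps^{-2}\operatorname{polylog}(q,h))$ & $\widetilde O(\sqrt q)$\\
\cite{Hub15,Kol18,HK24} & $O(\min\{q\log h,q^2\}\eps^{-2})$ & $\widetilde O(q)$\\
\cite{HKLYZ26} & $O(q\eps^{-2}\log h)$ & $3$\\
\cite{GLYYZ26} & $O(q\eps^{-2}\log h)$ & $1$\\
\midrule
Theorem~\ref{thm:main} & $O(S^2\eps^{-2}+(q\log h)^{3/4}\eps^{-1})$ & $2$\\
Theorem~\ref{thm:adaptive} & $O(S^2\eps^{-2}+S\log q)$ & $O(S+\log q)$\\
Theorem~\ref{thm:rounds} & $O(\min\{q\log h,q^2\}\eps^{-2})$ & $O\bigl(1+\frac{\min\{q,\log\log h\}}{\log(q/\eps)}\bigr)$\\
\bottomrule
\end{tabular}
\end{table}

We turn to lower bounds. The term $S^2\eps^{-2}$ cannot be avoided even by an algorithm that knows every multiplicity to within a factor of two.

\begin{restatable}[Lower bound on every instance]{theorem}{instancelower}\label{thm:instance}
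Let $\Gamma$ be an instance with multiplicities $c_x$ and $S\ge3/2$, and let $\eps\le1/100$. Suppose an algorithm succeeds on every instance with the same interval whose multiplicities are proportional to $r_xc_x$ for some $r_x\in[1,2]$. Then it makes $\Omega(S^2\eps^{-2})$ queries in expectation on $\Gamma$.
\end{restatable}

The second term in our upper bounds is the cost of finding where $\mu_\beta$ changes. Put $\psi_k(x)=k(x^{1/k}-1)$. For $x\geq1$, this decreases to $\log x$ as $k$ grows.

\begin{restatable}[Lower bound for $k$ rounds]{theorem}{roundlower}\label{thm:klower}
There is a constant $C$ with the following property. Let $C\le s\le\min\{q,\sqrt{q\log h}\}/C$ and $\eps\le1/100$, and consider algorithms that succeed on all instances with parameters $q,h$ and $S\le s$. On this class, their sample complexity is $\Omega(s^2\eps^{-2}+s\log q)$. For those with $k\ge2$ rounds, it is
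\[
\Omega\Bigl(s^2\eps^{-2}+s\,\psi_k\bigl(q\eps^{-2}\min\{1,(\log h)/s\}\bigr)\Bigr).
\]
\end{restatable}

Up to the constant $C$, the range of $s$ is everything that~\eqref{eq:Sbounds} allows. So Theorem~\ref{thm:adaptive} is optimal throughout. When $s\ge\log h$, Theorem~\ref{thm:main} is optimal for every $k\ge2$, provided we use at most $\lceil\log(G/(s\eps^2))\rceil$ of the available rounds. When $s<\log h$, a factor $((\log h)/s)^{1/k}$ remains between the second terms, and we do not close this gap.

Two further results involve only $q$, $h$ and $\eps$. The one-round algorithm of~\cite{GLYYZ26} meets the general lower bound when $\log h\le q$. We determine how much adaptivity this takes in the whole range.

\begin{theorem}[Rounds for the optimal worst-case bound]\label{thm:rounds}
Let $h\ge3$ and $\eps\le1/4$.
\begin{enumerate}
\item[(a)] There is an algorithm that succeeds on every instance with $O(\min\{q\log h,q^2\}\eps^{-2})$ queries and $O\bigl(1+\min\{q,\log\log h\}/\log(q/\eps)\bigr)$ rounds.
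\item[(b)] An algorithm with sample complexity $N\ge2$ that succeeds on every instance with parameters $q,h$ needs $\Omega(\min\{q,\log\log h\}/\log N)$ rounds.
\end{enumerate}
\end{theorem}

Thus the number of rounds in (a) is optimal for any budget polynomial in $q/\eps$.

In most counting problems $H$ is integer-valued. For values in $\{0,\dots,h\}$, Harris and Kolmogorov~\cite{HK24} proved a lower bound of $\Omega(\min\{q,h^2\}\eps^{-2})$. They also proved an upper bound of $O(h^2\eps^{-2}\log h+h\log q)$, for the harder task of estimating the ratio at all temperatures. We find the exact order for estimating $Q$.

\begin{corollary}[Integer Hamiltonians]\label{cor:integer}
Let $q$ and $h$ exceed an absolute constant, let $\eps\le1/100$, and put $\sigma^2=q\min\{q,\log(1+h^2/q)\}$. The optimal sample complexity for integer-valued $H$ is $\Theta(\sigma^2\eps^{-2}+\sigma\log q)$. The lower bound holds even if $H\le h$ everywhere.
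\end{corollary}

As an example, take the hard-core model on $n$ vertices, with bounded degree and a fixed fugacity in the uniqueness regime. Here $q,h=O(n)$, so the bound of~\cite{GLYYZ26} is $O(n\eps^{-2}\log n)$. Spectral independence~\cite{ALO20,CLV20} gives $\Var_{\mu_\beta}[H]=O(ne^\beta)$, and hence $S=O(\sqrt n)$ by Lemma~\ref{lem:length}. Our two-round algorithm therefore uses $O(n\eps^{-2})$ samples without being told this variance bound.

Path lengths have long been used to design schedules. Thermodynamic length~\cite{Cro07} is at least $2(S-1)$, and the communication barrier of parallel tempering~\cite{SBDD22} is within a factor of two of $S-1$. Schedules are tuned in rounds in~\cite{SBDD22,SBCD24}, where particular methods are analyzed in the limit of dense schedules. Our bounds hold for finite samples, and our lower bounds apply to all algorithms. The quantities $\max_\beta\mu_\beta(x)$ and chains of overlapping distributions both appear in~\cite{HK24}. Other borrowed tools are credited where they are used.

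\section{Proofs of the Upper Bounds}

The algorithm maintains a measure on $I$ that says where to query. Every round except the last moves this measure toward the places where $\mu_\beta$ changes. The last round joins the two endpoints by a chain of overlapping blocks of samples. We make no attempt to optimize constants.

We use the Dvoretzky--Kiefer--Wolfowitz (DKW) inequality~\cite{Mas90}: the empirical distribution function of $r$ independent samples from one law is uniformly within $\delta$ of the true one, except with probability $2e^{-2r\delta^2}$.

\subsection{Length and the Initial Design}

From now on, $\mu_\beta$ denotes the law of $H(X)$; this does not change $S$. Let $z=\log Z$ and $F_\beta(y)=\mu_\beta(H>y)$. The mean and variance of $\mu_\beta$ are $z'(\beta)$ and $z''(\beta)$. Convexity of $z$ gives
\begin{equation}\label{eq:w}
z'(\beta)\le w(\beta):=\min\{h,\ q/(\bmax-\beta)\}.
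\end{equation}
For $J=[\alpha,\beta]\subseteq I$, let $d(J)=d(\alpha,\beta)$ be the total variation distance between $\mu_\alpha$ and $\mu_\beta$. Their likelihood ratio is monotone, so
\[
F_\alpha\le F_\beta,\qquad d(\alpha,\beta)=\max_y\bigl(F_\beta(y)-F_\alpha(y)\bigr).
\]
In particular, $d(J)$ grows with $J$. Define the length $\Lambda(J)=\frac12\int_J\E_{\mu_\beta}|H-z'(\beta)|\,d\beta$.

\begin{lemma}\label{lem:length}
We have $d(J)\le\Lambda(J)\le\frac12\int_J\sqrt{z''}$ and $S=1+\Lambda(I)\le1+q$. For $0<y\le h$,
\begin{equation}\label{eq:split}
S\le1+|H(\Omega)\cap[0,y)|+\tfrac12\sqrt{q\log(h/y)}.
\end{equation}
\end{lemma}

\begin{proof}
The identity $\partial_\beta\mu_\beta(x)=(x-z'(\beta))\mu_\beta(x)$ gives the bounds on $d(J)$ and $\Lambda(J)$. It also shows that $\beta\mapsto\mu_\beta(x)$ is unimodal. Its variation over $J$ is therefore twice its maximum minus its two endpoint values. Summing over $x$ gives $1+\Lambda(J)=\sum_x\max_{\beta\in J}\mu_\beta(x)$. Since $H\ge0$, we have $\E_{\mu_\beta}|H-z'(\beta)|\le2z'(\beta)$, so $\Lambda(I)\le q$.

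On the interval where $z'\le y$, the probability of every value $x\ge y$ is nondecreasing. These values contribute at most $1$ in total to the sum of maxima, so this interval has length at most $|H(\Omega)\cap[0,y)|$. On the rest of $I$, Cauchy--Schwarz gives $(\int\sqrt{z''})^2\le\int z'\cdot\int z''/z'\le q\log(h/y)$.
\end{proof}

Taking $y=1$ proves~\eqref{eq:Sbounds}, whose last bound is immediate.

Fix $\eta=1/400$ and $\tau=6\eta$. Starting at $\bmin$, cut off consecutive intervals $J_1,\dots,J_M$ with $d(J_a)=\tau$, until the remainder has $d<\tau$. We call the $J_a$ \emph{steps}. They are used only in the analysis, and $M\le(S-1)/\tau$. A \emph{design} is a finite, nonzero, atomless measure $\rho$ on $I$. We write $|\rho|=\rho(I)$ and
\[
\Phi(\rho)=\sum_{a=1}^M\frac1{\rho(J_a)}.
\]
The \emph{$m$-grid} of $\rho$ is a list $\bmin=\gamma_0<\dots<\gamma_N=\bmax$ that cuts $I$ into $N=\lceil m|\rho|\rceil$ cells of equal mass. Each cell has mass at most $1/m$.

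Our first design is a continuous form of the static schedule of~\cite{BSVV08,HKLYZ26}, and the bound on $\Phi$ below parallels the variance calculation in~\cite{GLYYZ26}. Put $\beta_*=\max\{\bmin,\bmax-2q/\tau\}$, and let $\nu$ have density $w$ on $[\beta_*,\bmax]$.

\begin{lemma}\label{lem:nu}
We have $|\nu|=O(G)$ and $\Phi(\nu)\le2/\tau^2$. Moreover, $z(\beta)-z(\alpha)\le\nu([\alpha,\beta])+1$ whenever $[\alpha,\beta]\subseteq I$.
\end{lemma}

\begin{proof}
Integration gives $|\nu|\le q+q\log(2h/\tau)$. If $\beta_*>\bmin$, then $\mu_{\beta_*}(H>0)\le z'(\beta_*)\le\tau/2$. Hence $d(\bmin,\beta_*)\le\tau/2$ and $z(\beta_*)-z(\bmin)\le1$. The last assertion now follows from~\eqref{eq:w}.

For a step $J$, the interval $J'=J\cap[\beta_*,\bmax]$ has $d(J')\ge\tau/2$. By Lemma~\ref{lem:length} and Cauchy--Schwarz, $\tau^2\le(\int_{J'}\sqrt{z''})^2\le\nu(J)\int_{J'}z''/w$. Summing over the steps and integrating by parts,
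\[
\tau^2\Phi(\nu)\le\frac1h\int_{\beta_*}^{\bmax}z''(\beta)\,d\beta+\frac1q\int_{\beta_*}^{\bmax}(\bmax-\beta)z''(\beta)\,d\beta\le2.\qedhere
\]
\end{proof}

\subsection{Refining a Design}

Given a list $\gamma_0\le\dots\le\gamma_N$ and independent answers $Y_i\sim\mu_{\gamma_i}$, we estimate $F_{\gamma_j}$ by isotonic regression~\cite{MD20,HZG21}:
\[
\hF_j(y)=\max_{u\le j}\ \min_{v\ge j}\ \frac{|\{i\in[u,v]:Y_i>y\}|}{v-u+1}.
\]
Each $\hF_j$ is the tail function of a distribution on the observed values, and $\hF_j(y)$ is nondecreasing in $j$. The next lemma lets us use one sample per temperature, with no union bound over the list.

\begin{lemma}\label{lem:iso}
For each index $p$ there is a random integer $R_p\ge1$, with $\Prb[R_p>r]\le Ce^{-r/C}$ for an absolute constant $C$, such that
\[
\hF_j\ge F_{\gamma_p}-\eta\quad\text{for all }j\ge p+R_p,\qquad
\hF_j\le F_{\gamma_p}+\eta\quad\text{for all }j\le p-R_p.
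\]
\end{lemma}

\begin{proof}
Generate each $Y_i$ by applying the quantile function of $\mu_{\gamma_i}$ to an independent uniform variable. Apply the quantile function of $\mu_{\gamma_p}$ to the same variable to obtain $\widetilde Y_i$. The $\widetilde Y_i$ are independent with law $\mu_{\gamma_p}$. They satisfy $Y_i\ge\widetilde Y_i$ for $i\ge p$, and $Y_i\le\widetilde Y_i$ for $i\le p$.

Let $R_p$ be the largest length of a window, starting or ending at $p$, on which the empirical tail function of the $\widetilde Y_i$ differs from $F_{\gamma_p}$ by more than $\eta$. Put $R_p=1$ if there is no such window. Summing the DKW bound over lengths gives the tail estimate. The two inequalities follow by taking $u=p$ and $v=p$, respectively, in the definition of $\hF_j$.
\end{proof}

\begin{algorithm}[ht]
\caption{$\textsc{Refine}(\rho,m)$}
Query each point of the $m$-grid $\gamma_0,\dots,\gamma_N$ of $\rho$ once, and compute $\hF_0,\dots,\hF_N$\;
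Mark $0$. For $j=1,\dots,N$, mark $j$ if $j=N$ or if $\|\hF_j-\hF_e\|_\infty>3\eta$, where $e$ is the latest mark\;
Let $E$ be the set of marks. Rescale $\rho$ on each cell $[\gamma_{i-1},\gamma_i]$ to have mass $(1+\operatorname{dist}(i,E))^{-2}$\;
\Return{the resulting design $\rho'$}\;
\end{algorithm}

\begin{lemma}\label{lem:refine}
We have $|\rho'|\ge1$ and $\E|\rho'|^2=O(S^2)$. There is an absolute constant $C_1$ such that every step $J$ with $\rho(J)>0$ satisfies
\[
\E\Bigl[\frac1{\rho'(J)}\Bigr]\le C_1\Bigl(1+\frac1{m\rho(J)}\Bigr).
\]
\end{lemma}

\begin{proof}
The last cell receives mass $1$, and $|\rho'|\le3|E|$. Partition $I$ into $O(S)$ intervals with $d\le\eta$. Let $p,\dots,p'$ be the indices of the grid points in one of them. If $p+R_p\le u\le v\le p'-R_{p'}$, then $0\le\hF_v-\hF_u\le3\eta$. So at most $R_p+R_{p'}+2$ of these indices are marked. Minkowski's inequality gives $\E|E|^2=O(S^2)$.

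Now let $[\gamma_p,\gamma_{p'}]$ be the smallest union of cells containing $J$, and put $R=\max\{R_p,R_{p'}\}$. We claim that $[p-R,p'+R]$ contains a mark $e$. This is clear if it contains $0$ or $N$. Otherwise, Lemma~\ref{lem:iso} gives
\[
\|\hF_{p'+R}-\hF_{p-R}\|_\infty\ge\tau-2\eta>3\eta,
\]
and monotonicity in the index forces a mark in this range.

If $p'-p\ge3$, the cells with indices $p+2,\dots,p'-1$ lie in $J$, and one of these indices is within $R+2$ of $e$. Then $\rho'(J)\ge(R+3)^{-2}$. If $p'-p\le2$, all the indices $p+1,\dots,p'$ are within $R+2$ of $e$. Their cells cover $J$ and had mass at most $1/m$ each, so $\rho'(J)\ge(R+3)^{-2}m\rho(J)$. In both cases,
\[
\frac1{\rho'(J)}\le(R+3)^2\Bigl(1+\frac1{m\rho(J)}\Bigr).
\]
Finally, $\E(R+3)^2=O(1)$.
\end{proof}

\subsection{The Last Round}

The estimator adapts Bennett's acceptance ratio method~\cite{Ben76} so that samples from different temperatures can be pooled.

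Given a design $\rho$ and an integer $m$, list in order $2m$ copies of $\bmin$, the interior points of the $m$-grid of $\rho$, and $2m$ copies of $\bmax$. Call the entries $\gamma_i$. Query each entry twice, obtaining $Y_i$ and $Y_i'$, and compute the $\hF_j$ from the $Y_i$.

A \emph{chain} is an increasing sequence $B_0,\dots,B_r$ of disjoint nonempty intervals of indices such that $B_0$ indexes the last $m$ copies of $\bmin$, $B_r$ indexes the first $m$ copies of $\bmax$, and
\[
\|\hF_{\max B_j}-\hF_{\min B_{j-1}}\|_\infty\le1/8\qquad(1\le j\le r).
\]
Its \emph{cost} is $\sum_j1/|B_j|$. A cheapest chain can be found by a shortest path computation.

\begin{algorithm}[ht]
\caption{$\textsc{Estimate}(\rho,m)$}
Make the queries above and find a cheapest chain $B_0,\dots,B_r$\;
For $1\le j\le r$, put $\alpha_j=\gamma_{\min B_{j-1}}$ and $\alpha_j'=\gamma_{\max B_j}$, and let $y_j$ be the least median of $\hF_{\min B_{j-1}}$\;
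Put $\alpha_0=\alpha_0'=\bmin$, $\alpha_{r+1}=\alpha_{r+1}'=\bmax$, and $y_0=y_{r+1}=0$\;
Define $\phi_j(\beta,x)=\min\{e^{(\alpha_j-\beta)(x-y_j)},\,e^{(\alpha_j'-\beta)(x-y_j)}\}$\;
For $0\le j\le r$, put $U_j=\sum_{i\in B_j}e^{\gamma_i(y_j-y_{j+1})}\phi_{j+1}(\gamma_i,Y_i')$ and $V_j=\sum_{i\in B_j}\phi_j(\gamma_i,Y_i')$\;
\Return{$\prod_{j=0}^rU_j/V_j$, or $1$ if some step is undefined}\;
\end{algorithm}

\begin{lemma}\label{lem:estimate}
There is an absolute constant $C_2$ such that, if $m\ge C_2\eps^{-2}(1+\Phi(\rho))$, the output has relative error at most $\eps$ with probability at least $0.9$.
\end{lemma}

\begin{proof}
\emph{There is a cheap chain.} For $1\le a\le M$, let $T_a$ index the entries in the interior of $J_a$. Then $|T_a|\ge m\rho(J_a)-1\ge m\rho(J_a)/2$. Let $T_{-1},T_0$ index the two halves of the copies of $\bmin$, and let $T_{M+1},T_{M+2}$ index the two halves of the copies of $\bmax$. Then
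\[
\delta:=\sum_{a=-1}^{M+2}\frac1{|T_a|}\le\frac{4+2\Phi(\rho)}m\le\frac{4\eps^2}{C_2}.
\]
By Lemma~\ref{lem:iso}, except with probability $O(\delta)$, we have $R_p\le|T_a|$ for the first and last index $p$ of every $T_a$. Assume this event.

Let $\min T_0\le j\le\max T_{M+1}$. Some set $T_a$ lies entirely before $j$, and some set $T_{a'}$ lies entirely after $j$, with all their temperatures within distance $2\tau$ of $\gamma_j$ in the metric $d$. Indeed, we can use the neighboring steps, or $T_{-1}$ and $T_{M+2}$ at the ends. Therefore
\begin{equation}\label{eq:uniform}
\|\hF_j-F_{\gamma_j}\|_\infty\le2\tau+\eta=13\eta<1/16.
\end{equation}
The temperatures in $T_{a-1}\cup T_a$ span distance at most $2\tau$, and $2\tau+26\eta<1/8$. So $T_0,\dots,T_{M+1}$ is a chain, and the chosen chain has cost at most $\delta$. By~\eqref{eq:uniform}, the chosen chain also satisfies
\begin{equation}\label{eq:central}
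\mu_{\alpha_j}(H\ge y_j)\ge1/4,\qquad\mu_{\alpha_j'}(H\le y_j)\ge1/4\qquad(1\le j\le r).
\end{equation}
If $\alpha_j=-\infty$, this forces $y_j=0$. Then $\phi_j(\beta,x)$ is the indicator of $x=0$, and the formulas below hold with the convention $\infty\cdot0=0$.

\emph{The chain gives a good estimate.} Condition on the $Y_i$. Define
\[
A_j=\sum_xc_x\min\{e^{\alpha_j(x-y_j)},e^{\alpha_j'(x-y_j)}\},\qquad W_j(\beta)=\sum_xc_xe^{\beta(x-y_j)}=e^{-\beta y_j}Z(\beta).
\]
Thus $A_0=Z(\bmin)$ and $A_{r+1}=Z(\bmax)$. For $\beta\in[\alpha_j,\alpha_j']$, we have $0\le\phi_j(\beta,\cdot)\le1$ and
\[
p_j(\beta):=\E_{\mu_\beta}[\phi_j(\beta,H)]=A_j/W_j(\beta).
\]
For $1\le j\le r$, keep only the terms with $x\ge y_j$ in $A_j$, and then only those with $x\le y_j$. By~\eqref{eq:central}, $A_j\ge\frac14\max\{W_j(\alpha_j),W_j(\alpha_j')\}$. Since $W_j$ is convex, $p_j(\beta)\ge1/4$ on the whole interval. Also $p_0=p_{r+1}=1$.

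For $i\in B_j$, the temperature $\gamma_i$ lies in both $[\alpha_j,\alpha_j']$ and $[\alpha_{j+1},\alpha_{j+1}']$. The $i$th summand of $V_j$ has mean $p_j(\gamma_i)$. The $i$th summand of $U_j$ has mean $(A_{j+1}/A_j)\,p_j(\gamma_i)$. Hence $\prod_j\E U_j/\E V_j=Q$.

Each summand is a multiple of a $[0,1]$-valued variable with mean at least $1/4$. Its variance is therefore at most four times its squared mean. It follows that both $\Var U_j/(\E U_j)^2$ and $\Var V_j/(\E V_j)^2$ are at most
\[
\frac{4\sum_{i\in B_j}p_j(\gamma_i)^2}{\bigl(\sum_{i\in B_j}p_j(\gamma_i)\bigr)^2}\le\frac{16}{|B_j|}.
\]
The blocks are disjoint, so each of $\prod_jU_j$ and $\prod_jV_j$ is a product of independent factors and has relative variance at most $e^{16\delta}-1$. By Chebyshev's inequality, both products are within relative error $\eps/3$ of their means, except with probability $O(1/C_2)$. Taking $C_2$ large finishes the proof.
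\end{proof}

\subsection{Putting the Rounds Together}

Let $\rho_0$ be a design with $|\rho_0|\ge1$, and let $D>0$, $b\ge2$, and an integer $t\ge0$ be given. Set $\rho_{i+1}=\textsc{Refine}(\rho_i,C_1b)$ for $0\le i<t$. Then run $\textsc{Estimate}(\rho_t,m)$ with
\[
m=\bigl\lceil C_3\eps^{-2}(|\rho_t|+Db^{-t})\bigr\rceil,
\]
where $C_3$ is a large constant. This takes $t+1$ rounds.

\begin{lemma}\label{lem:driver}
If $\Phi(\rho_0)\le D$, the output has relative error at most $\eps$ with probability at least $0.8$. If $t\ge1$, then regardless of $\Phi(\rho_0)$, the expected number of queries is
\[
O\bigl(b|\rho_0|+tbS+\eps^{-2}S(S+Db^{-t})\bigr).
\]
\end{lemma}

\begin{proof}
Refining $\rho_i$ takes $O(b|\rho_i|)$ queries, and the last round takes $O(m|\rho_t|)$. The query bound follows because $\E|\rho_i|^2=O(S^2)$ for $i\ge1$.

Put $x_a=1/\rho_t(J_a)$. Iterating Lemma~\ref{lem:refine} gives $\E x_a\le2C_1+b^{-t}/\rho_0(J_a)$. Let $\mathcal K=\{a:\rho_0(J_a)\ge b^{-t}\}$ and $C'=20(2C_1+1)$. By Markov's inequality, with probability at least $0.9$,
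\[
\sum_{a\in\mathcal K}x_a\le C'|\mathcal K|\qquad\text{and}\qquad\sum_{a\notin\mathcal K}x_a\le C'Db^{-t}.
\]
Cauchy--Schwarz gives $|\mathcal K|^2\le|\rho_t|\sum_{a\in\mathcal K}x_a$, so $|\mathcal K|\le C'|\rho_t|$ on this event. Hence $\Phi(\rho_t)\le C'^2|\rho_t|+C'Db^{-t}$, and Lemma~\ref{lem:estimate} applies.
\end{proof}

\upperbound*
\begin{proof}
For $k\ge2$, apply Lemma~\ref{lem:driver} with
\[
\rho_0=\frac{s\nu}{|\nu|},\qquad D=\frac{2|\nu|}{\tau^2s},\qquad b=2\Bigl(\frac G{s\eps^2}\Bigr)^{1/k},\qquad t=k-1.
\]
Lemma~\ref{lem:nu} gives $\Phi(\rho_0)\le D=O(G/s)$. Then $\eps^{-2}Db^{-t}=O(b)$, which yields the bound. For $k=1$, make the same choices with $s$ replaced by $1$. The single round uses $O(G\eps^{-2})$ queries, which is within the stated bound for every $s$.
\end{proof}

\adaptivebound*
\begin{proof}
Only Lemma~\ref{lem:nu} used $h$ or the gap in the values of $H$, so it suffices to construct a different initial design.

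Put $\kappa=\tau/16$ and $\beta_0=\bmax$. In phase $i=0,1,\dots$, draw $\lceil C\log(i+2)\rceil$ samples at $\beta_i$. Let $y_i$ be the least observed value that is exceeded by at most a $2\kappa$ fraction of them. Put
\[
\beta_{i+1}=\max\{\bmin,\ \beta_i-2q/(\kappa y_i)\},
\]
interpreted as $\bmin$ when $y_i=0$. Stop on reaching $\bmin$. Call phase $i$ \emph{good} if $\mu_{\beta_i}(H>y_i)\le3\kappa$ and $\mu_{\beta_i}(H\ge y_i)\ge\kappa$. By DKW, for large $C$, phase $i$ fails to be good with conditional probability at most $1/(20(i+2)^2)$.

Suppose that phase $i$ is good and is not the last. Convexity gives $z'(\beta_{i+1})\le\kappa y_i/2$, so $\mu_{\beta_{i+1}}(H\ge y_i)\le\kappa/2$. Hence $d(\beta_{i+1},\beta_i)\ge\kappa/2$, and there are only $O(S)$ good phases. The number of other phases has bounded second moment. So the number $T$ of phases has $\E T^2=O(S^2)$, and the phases use $O(S^2)$ queries in expectation.

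Let $\rho_0$ be the sum of the uniform probability measures on the pieces $[\beta_{i+1},\beta_i]$ with $y_i>0$, plus any fixed design of mass $1$. Then $1\le|\rho_0|\le T+1$. With probability at least $0.95$ all phases are good; assume this. For $[\alpha,\beta]\subseteq[\beta_{i+1},\beta_i]$, the inequality $\mu_\alpha(x)\ge e^{-(\beta-\alpha)x}\mu_\beta(x)$ gives
\begin{equation}\label{eq:piece}
d(\alpha,\beta)\le\E_{\mu_\beta}[1-e^{-(\beta-\alpha)H}]\le3\kappa+(\beta-\alpha)y_i.
\end{equation}
If a step $J$ contains a whole piece with $y_i>0$, then $\rho_0(J)\ge1$. Otherwise $J$ is covered by at most two pieces, and its intersection with one of them has $d\ge8\kappa$. By~\eqref{eq:piece}, that piece has $y_i>0$, and the intersection has width at least $5\kappa/y_i$. In both cases $\rho_0(J)\ge\kappa^2/q$.

Since $M\le q/\tau$, we get $\Phi(\rho_0)\le D:=q^2/(\kappa^2\tau)$. Apply Lemma~\ref{lem:driver} with $b=2$ and $t=\lceil\log_2D\rceil$.
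\end{proof}

\subsection{Few Rounds in the Worst Case}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}(a)]
If $\log h\le q$, one round suffices by Theorem~\ref{thm:main}. Otherwise we must use $O(q^2\eps^{-2})$ queries. Put $g=\lceil C\sqrt q/\eps\rceil$ and $\delta=g^{-1/3}$, with $C$ large.

We keep a list of \emph{active} intervals, initially just $I$. In each round, cut every active interval into $g$ cells of equal $\nu$-mass, and draw $g$ samples at the right endpoint $\gamma$ of each cell. For $\beta\le\gamma$, let $\widehat r_\gamma(\beta)$ be the sample mean of $e^{(\beta-\gamma)H}$. This is a monotone function of $H$ with values in $[0,1]$. So by DKW,
\begin{equation}\label{eq:rhat}
|\widehat r_\gamma(\beta)-Z(\beta)/Z(\gamma)|\le\delta\quad\text{for all }\beta\le\gamma,
\end{equation}
except with probability $2e^{-2g^{1/3}}$. Say that $\gamma$ \emph{serves} the points $\beta$ of its cell with $\widehat r_\gamma(\beta)\ge1000\delta$. These form a right-hand part of the cell. The rest of the cell, if nonempty, is active in the next round.

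Assume that~\eqref{eq:rhat} always holds. If a cell leaves an active interval, then $z$ increases by at least $\log(1/(1001\delta))=\Omega(\log g)$ across its served part. The served parts have disjoint interiors. Hence there are $O(1+q/\log g)$ active intervals in all rounds together. This also bounds the number of rounds, and the number of queries is $O(qg^2)$.

By Lemma~\ref{lem:nu}, a cell of $\nu$-mass at most $1$ is served completely. So the number of rounds is also $O(1+\log G/\log g)$. We abort if any of these bounds is exceeded. There are then $O(qg)=O(g^3)$ uses of~\eqref{eq:rhat}, and all of them hold with probability at least $0.95$.

Now build a schedule downward from $\bmax$. If the current point $\beta$ is served by $\gamma$, move to $\beta'\in I$ with $\widehat r_\gamma(\beta')=\widehat r_\gamma(\beta)/e$, or to $\bmin$ if there is no such point. At points below $\beta$ whose $z$-value is within $2$ of $z(\beta)$, the estimate~\eqref{eq:rhat} has relative error at most $1/100$. Since $\widehat r_\gamma$ is monotone, $z(\beta)-z(\beta')\le2$, and this difference is at least $1/2$ except at the last move. So the schedule has $O(q)$ intervals.

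In one more round, estimate each ratio $Z(\beta')/Z(\beta)\ge e^{-2}$ by averaging $\lceil Cq\eps^{-2}\rceil$ samples of $e^{(\beta'-\beta)H}$ at $\beta$. The product of the averages has mean $1/Q$ and relative variance $O(\eps^2/C)$. Return its reciprocal.
\end{proof}

\section{Proofs of the Lower Bounds}

Scaling all multiplicities by a common factor changes neither the oracle nor $Q$, so we may use rational multiplicities. We also use real ones, with the understanding that they are replaced by sufficiently close rationals. The resulting errors are uniform in $\beta$ and fit within the slack in our inequalities.

\subsection{Lower Bound on Every Instance}

Following~\cite{GLYYZ26}, we multiply $c_x$ by $1+tf(x)$, for a function $f$ whose mean changes a lot along $I$ while its variance stays small. They construct such an $f$ for one special instance. We show that every instance has one.

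\begin{claim}\label{claim:f}
If $S\ge3/2$, there is $f:H(\Omega)\to[0,S]$ such that $\E_{\mu_{\bmax}}f-\E_{\mu_{\bmin}}f\ge S/5$ and $\Var_{\mu_\beta}f\le100$ for all $\beta\in I$.
\end{claim}

\instancelower*
\begin{proof}
Put $t=20\eps/S$, and let $\Gamma'$ have multiplicities $c_x(1+tf(x))$. Since $0\le tf\le1/5$, the algorithm succeeds on $\Gamma'$, and
\[
\frac{Q'}Q=\frac{1+t\,\E_{\mu_{\bmax}}f}{1+t\,\E_{\mu_{\bmin}}f}\ge1+\frac{4\eps}{6/5}>\frac{1+\eps}{1-\eps}.
\]
The output therefore distinguishes $\Gamma$ from $\Gamma'$ with error at most $1/4$. So the KL divergence between the two runs is at least $(\log3)/2$. On the other hand, $(\log x)''\ge-1$ for $x\ge1$, so
\[
\mathcal D_{\rm KL}(\mu_\beta\|\mu_\beta')=\log\E_{\mu_\beta}(1+tf)-\E_{\mu_\beta}\log(1+tf)\le\tfrac12t^2\Var_{\mu_\beta}f\le50t^2.
\]
By the chain rule, the expected number of queries on $\Gamma$ is $\Omega(t^{-2})$.
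\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:f}]
First suppose $S<20$. Let $\alpha\in I$ be finite, and put $d=d(\alpha,\bmax)$. For $\gamma\ge\alpha$, the law $\mu_\gamma$ is a weighted geometric mean of $\mu_\alpha$ and $\mu_{\bmax}$, divided by a normalizing constant that is at least $1-d$. Thus $\sum_x\max_{\gamma\ge\alpha}\mu_\gamma(x)\le(1+d)/(1-d)$. Letting $\alpha\to\bmin$ shows that $d(I)\ge1/5$. Take $f(x)=S\cdot\mathbf 1[x>y]$, where the threshold $y$ attains $d(I)$.

Now suppose $S\ge20$. Put $\Delta(x)=\max_\gamma\mu_\gamma(x)$ and $f(x)=\sum_{u\le x}\Delta(u)$. Fix a finite $\beta$. As observed in~\cite{HK24}, monotonicity of the likelihood ratio gives
\begin{equation}\label{eq:uncross}
\mu_\gamma(x)\le\frac{\mu_\beta(x)}{\mu_\beta(H\ge x)}\quad(\gamma\ge\beta),\qquad
\mu_\gamma(x)\le\frac{\mu_\beta(x)}{\mu_\beta(H\le x)}\quad(\gamma\le\beta).
\end{equation}
Let $y\in H(\Omega)$ be a median of $\mu_\beta$. For $u>y$, the first bound is the larger one, so $\Delta(u)\le\mu_\beta(u)/\mu_\beta(H\ge u)$. Hence for $x>y$,
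\[
f(x)-f(y)\le1+\sum_{y<u<x}\log\frac{\mu_\beta(H\ge u)}{\mu_\beta(H>u)}\le1-\log\mu_\beta(H\ge x).
\]
In the same way, $f(y)-f(x)\le1-\log\mu_\beta(H\le x)$ for $x<y$. When $x\sim\mu_\beta$, each of these two upper bounds is stochastically dominated by $1+\xi$, where $\xi$ is a standard exponential variable. Therefore $\E_{\mu_\beta}(f-f(y))^2\le2\,\E(1+\xi)^2=10$. At $\beta=-\infty$ the variance is zero.

At $\beta=\bmax$, the second bound in~\eqref{eq:uncross} gives $\Delta(u)\le2\mu_\beta(u)$ for $u>y$, so $f(y)\ge S-1$. At a finite $\beta=\bmin$, the first bound gives $f(y)\le2$. If $\bmin=-\infty$, the mean of $f$ there is $f(0)=1$. In either case, the two endpoint means differ by at least $S-3-2\sqrt{10}\ge S/2$.
\end{proof}

\subsection{Lower Bound for a Given Number of Rounds}

We build an instance with $n$ sharp transitions, each hidden in its own window. An algorithm must locate most of them and then sample many times near each. We use the elementary bound $\psi_k(cx)\ge(c/2)\psi_k(x)$, valid for $0<c\le1$ and $x\ge c^{-2}$.

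\begin{lemma}\label{lem:hard}
There is a constant $C$ with the following property. Let $0=x_0<x_1<\dots<x_n$, and put $g_i=x_i-x_{i-1}$ and $K=\sum_{i=1}^nx_i/g_i$. Suppose that $n\ge C$, $q\ge CK$ and $\eps\le1/100$, and put $X=qn/(K\eps^2)$. Consider an algorithm that succeeds on all instances with these Hamiltonian values, $I=[-\infty,0]$ and $\log Q\le q$. Its sample complexity is $\Omega(n^2\eps^{-2}+n\log X)$. If it uses $k\ge2$ rounds, its sample complexity is $\Omega(n^2\eps^{-2}+n\psi_k(X))$.
\end{lemma}

\begin{proof}
\emph{The instances.} Put $L=\lfloor q/(5K)\rfloor$, $b_n=0$, and $b_{i-1}=b_i-3L/g_i$. For $\theta\in[0,L]^n$, define the multiplicities by $c_0=1$ and
\[
c_{x_i}/c_{x_{i-1}}=\exp(-b_ig_i+L+\theta_i).
\]
Then
\begin{equation}\label{eq:odds}
\log\frac{\mu_\beta(x_i)}{\mu_\beta(x_{i-1})}=(\beta-b_i)g_i+L+\theta_i.
\end{equation}
This is at least $L$ for $\beta\ge b_i$, and at most $-L$ for $\beta\le b_{i-1}$. So for $\beta\in[b_{i-1},b_i]$, the answer lies in $\{x_{i-1},x_i\}$ except with probability $O(e^{-L})$. The same holds with $i=1$ for $\beta<b_0$. Also $\mu_{b_i}(x_i)=1-O(e^{-L})$, so $S\ge n/2$ and $\log Q=\log c_{x_n}+O(e^{-L})$. Finally,
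\[
\log c_{x_n}\le-\sum_ib_{i-1}g_i=3L\sum_{i\le j}\frac{g_i}{g_j}=3LK.
\]
Thus $\log Q\le q-1$, and Theorem~\ref{thm:instance} gives the bound $\Omega(n^2\eps^{-2})$.

\emph{A simpler oracle.} If $L<n\eps^{-2}$, then $\psi_k(X)\le2\sqrt X=O(n\eps^{-2})$ and we are done. So assume $L\ge n\eps^{-2}$. Stop the algorithm after $N$ queries, where $N$ is twenty times its sample complexity, rounded up. It is still accurate with probability at least $0.7$. An algorithm with no limit on rounds now has at most $N$ rounds. Since $\psi_k(X)\ge\log X$, it suffices to treat finite $k\ge2$.

The bound to be proved is $O(L^2)$, so we may assume $N=O(L^2)$. Then $Ne^{-L}$ and $e^{-L}/\eps$ are negligible. By~\eqref{eq:odds}, we obtain a $k$-round algorithm for the following problem. A query $(i,u)$ returns $\mathbf 1[\theta_i>u+\xi]$, where $\xi$ is a fresh standard logistic variable. The algorithm makes at most $N$ queries and estimates $\sum_i\theta_i$ within $2\eps$ with probability at least $2/3$.

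Put $t=C_4\eps/\sqrt n$, where $C_4$ is a large constant and $C$ is larger still, so that $t\le1$. Choose $\theta_i=\ell_i+t\delta_i$, with all $\ell_i\in\{0,\dots,L-1\}$ and $\delta_i\in\{0,1\}$ uniform and independent. Put $B=\lfloor100N/n\rfloor$.

\emph{One coordinate.} Fix $i$. Condition on the internal randomness, and on the parameters and noise of all other coordinates. Stop the run before any round that would take the number of queries to coordinate $i$ above $B$. Let $P_0$ and $P_1$ be the joint laws of $\ell_i$ and the stopped run, given $\delta_i=0$ and $\delta_i=1$.

The logistic density is at most $e^{-|x|}$, so a query $(i,u)$ contributes at most $2t^2e^{-|\ell_i-u|}$ to $\mathcal D_{\rm KL}(P_0\|P_1)$. To bound the expected sum of these terms under $P_0$, fix the noise for coordinate $i$ as well. As $\ell_i$ varies, the run follows a tree of depth at most $k$. A round with $B'$ queries to coordinate $i$ has at most $B'+1$ outcomes, because its answers are comparisons with $\ell_i$. By induction on $k$, the number of queries to coordinate $i$ in the whole tree is at most
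\[
\max_{B_1+\dots+B_k\le B}\ \prod_{j=1}^k(1+B_j)-1\le(1+B/k)^k.
\]
For every $u$, we have $\sum_{\ell\in\mathbb Z}e^{-|\ell-u|}\le4$. Averaging over $\ell_i$ gives
\begin{equation}\label{eq:tree}
\mathcal D_{\rm KL}(P_0\|P_1)\le8t^2(1+B/k)^k/L.
\end{equation}

\emph{All coordinates.} Suppose the right side of~\eqref{eq:tree} is at most $2\cdot10^{-4}$. By Pinsker's inequality, $P_0$ and $P_1$ are within total variation distance $1/100$. Condition on all the $\ell_i$, the internal randomness, and the full transcript. The likelihood factors over the coordinates, so the bits $\delta_i$ remain independent. Call $i$ \emph{decided} if the posterior probability $\pi_i$ of $\delta_i=1$ lies outside $[1/4,3/4]$.

If coordinate $i$ receives at most $B$ queries, then $\pi_i$ equals the posterior $\pi$ in the stopped run. The mean of $|2\pi-1|$ is the total variation distance between $P_0$ and $P_1$. So coordinate $i$ is decided and receives at most $B$ queries with probability at most $0.02$. Fewer than $n/100$ coordinates receive more than $B$ queries. Hence the expected number of decided coordinates is at most $0.03n$, and with probability at least $0.94$ at least half are undecided.

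On that event, each value of $\sum_i\delta_i$ has posterior probability $O(1/\sqrt n)$. An estimate is accurate for at most $4\eps/t+1$ such values. Its posterior success probability is thus $O(1/C_4+1/\sqrt n)\le1/2$. The overall success probability is at most $0.56$, a contradiction.

Therefore $(1+B/k)^k=\Omega(L/t^2)=\Omega(X)$. As $X\ge C$ is large, this gives $B=\Omega(\psi_k(X))$, and $N\ge nB/100$.
\end{proof}

\roundlower*
\begin{proof}
Put $n=\lfloor s\rfloor-1$, $\lambda=\min\{1,(\log h)/s\}$, and $x_i=e^{(i-1)\lambda}$ for $1\le i\le n$. Every instance with these values and $0$ has $H\le h$ and $S\le n+1\le s$. Moreover,
\[
K\le\frac n{1-e^{-\lambda}}\le\frac{2n}\lambda\le\frac{2q}C.
\]
Lemma~\ref{lem:hard} applies with $X\ge q\lambda/(2\eps^2)$, which proves the bound for $k$ rounds. For the other bound, note that $X\ge q/s$, so $s\log q\le s\log X+s^2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:integer}]
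Inequality~\eqref{eq:split} with $y=\min\{h,\sqrt q\}$, together with $S\le1+q$, gives $S=O(\sigma)$. The upper bound then follows from Theorem~\ref{thm:adaptive}.

For the lower bound, put $v=\sigma^2/q$ and fix a small constant $c>0$. Let $u=\lceil cv\rceil$, $r=\lfloor2c\sigma/u\rfloor$, and $n=ur$. Since $\sigma$ is large and $\sigma\ge v$, we have $r\ge1$ and $c\sigma\le n\le2c\sigma$. Use the integer gaps $g_i=2^{\lfloor(i-1)/r\rfloor}$. Then $x_i/g_i\le2r$, so $K\le2ur^2\le8cq$. Also $h^2\ge q(e^v-1)\ge\sigma^2e^{v/2}$, so
\[
x_n\le r2^u\le4c\sigma2^{cv}\le h.
\]
Lemma~\ref{lem:hard} applies with $X\ge q/(2n)$. It gives $\Omega(\sigma^2\eps^{-2}+\sigma\log q)$.
\end{proof}

\subsection{Lower Bound on the Number of Rounds}

Here we hide one bit inside nested intervals of scales, so that each round uncovers only one level.

\begin{proof}[Proof of Theorem~\ref{thm:rounds}(b)]
Increasing $N$ by a constant factor, we may assume that the algorithm always makes at most $N$ queries and is accurate with probability at least $0.7$. Put $b=100N$ and $W=2\log b$. Suppose the algorithm uses $k\ge1$ rounds, where
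\begin{equation}\label{eq:kcond}
(2k+2)W+2\le q\qquad\text{and}\qquad(b+2)^k\le\log_8h.
\end{equation}
We derive a contradiction, which proves the theorem.

Let $I_0=[0,(b+2)^k]$. For $t=1,\dots,k$, cut $I_{t-1}$ into $b+2$ equal parts, and let $I_t$ be a uniformly random one of the $b$ inner parts. Write $I_t=[l_t,r_t]$. The Hamiltonian values $x_0<\dots<x_{2k+2}$ are
\[
0,\ 8^{l_0},\dots,8^{l_k},\ 8^{r_k},\dots,8^{r_0}.
\]
Give $x_i$ multiplicity $b^{2i}$. Then draw a uniform bit $\delta$, and if $\delta=1$, double the multiplicities of all values at least $8^{r_k}$. Take $I=[-\infty,0]$. By~\eqref{eq:kcond}, these instances have parameters $q$ and $h$. Flipping $\delta$ changes $Q$ by a factor greater than $5/3\ge(1+\eps)/(1-\eps)$.

Consider a query $\beta=-s$. If $s\le W/(2x_i)$, then $\mu_\beta(x_j)/\mu_\beta(x_{j-1})\ge b$ for all $1\le j\le i$, so $\mu_\beta(H<x_i)\le2/b$. If $s\ge2W/x_i$, these ratios are at most $1/b$ for all $j\ge i$, because $x_j-x_{j-1}\ge7x_j/8$. In that case $\mu_\beta(H\ge x_i)\le2/b$.

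Say that the query \emph{hits} $[l,r]$ if $l-1/3<\log_8(W/s)<r+1/3$. Suppose it does not hit $I_t$. Then, depending on the side on which it falls, the answer is at least $8^{r_t}$ or less than $8^{l_t}$, except with probability $2/b$. Conditioned on that event, the law of the answer depends only on $I_0,\dots,I_t$.

Define an idealized run in which each query of round $t$ is answered from this conditional law, or by $0$ if it hits $I_t$. In this run, the queries of round $t$ are independent of $I_t$ given $I_0,\dots,I_{t-1}$. Each query hits at most two of the $b$ candidates for $I_t$. So the probability of any hit is at most $2N/b$. The real and idealized runs can therefore be coupled to agree except with probability $4N/b=0.04$.

Given the intervals, the idealized run is independent of $\delta$, so it is accurate with probability at most $1/2$. The real run is then accurate with probability at most $0.54$, a contradiction.
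\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system.

\end{document}
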